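\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}

\newcommand\RR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\Pos{\mathrm{PosSLP}}
\DeclareMathOperator{\poly}{poly}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Exact computation of Fr\'echet means of phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the topology of the Fr\'echet mean of a sample in
Billera--Holmes--Vogtmann tree space can be determined exactly with
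polynomially many arithmetic operations, however degenerate the sample.
For $r$ trees on $n$ leaves with $L$-bit edge lengths, a real RAM finds
the topology of the mean, and the combinatorics of its geodesics to the
sample trees, in $\poly(n,r)\log^2 L$ steps.  The interior edges of a
mean can all be doubly exponentially short, so a linear rate of
convergence is not enough for this.  We express the mean through a
network flow problem with concave gains, and solve that problem to
accuracy~$\eps$ in a number of steps polynomial in $\log\log(1/\eps)$.
In the Turing model, we prove that comparing two edge lengths of the
mean, and finding the combinatorics of its geodesics, are both equivalent
to $\Pos$, the sign problem for arithmetic circuits.  Finding the
topology reduces to $\Pos$ and is at least as hard as the sum of square
roots problem.  The algorithms extend to all nonpositively curved orthant
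spaces.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

The tree space of Billera, Holmes, and Vogtmann \cite{BHV} is
nonpositively curved, so every sample of phylogenetic trees has a unique
\emph{Fr\'echet mean}, which minimizes the sum of squared distances to
the sample \cite{Sturm}.  When the mean serves as a consensus tree, its
most important feature is its \emph{topology}: which splits of the
species does it contain?  There are superexponentially many candidates.
Moreover, means are sticky, so edges of length exactly zero are common
and have to be told apart from edges that are merely short.

Distances in tree space are computed exactly by the polynomial algorithm
of Owen and Provan \cite{OP}.  For the mean, Miller, Owen, and Provan
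\cite{MOP} and Ba\v c\'ak \cite{Bacak} gave convergent iterations.  The
paper \cite{MOP} also subdivides tree space by the combinatorics of the
geodesics to the sample, and proposes a descent method that may have to
search exponentially many orthants.  Optimality conditions at unresolved
trees were developed in \cite{BL,SPM}, and cutting plane methods that
work cell by cell in \cite{GLLN}.  Anaya et al.\ \cite{Anaya} gave
conditions that force an edge into or out of the mean, as a step toward
an exact polynomial algorithm, whose existence they left open.  Lammers,
Nye, and Huckemann \cite{LNH} single out the determination of the
topology as the main open computational problem about the mean.

Our principal result solves this problem on the real RAM, the standard
model of computational geometry.  For rational data, the topology of the
mean and the combinatorics of all its geodesics to the sample can be
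found exactly.  The number of operations is polynomial in the numbers of
trees and leaves, and only polylogarithmic in the bit length of the data
(Theorem~\ref{t:exact}).  No genericity is assumed.  The result does not
follow from approximating the mean in time polynomial in $\log(1/\eps)$,
because a mean can lie within $2^{-2^{\Omega(n)}}$ of the star tree
without being equal to it (Example~\ref{e:tiny}).  Our algorithm reaches
accuracy~$\eps$ with a dependence of only $(\log\log(1/\eps))^2$
(Theorem~\ref{t:loglog}).

Exact arithmetic cannot be dispensed with unless it can be dispensed with
everywhere.  In the Turing model, comparing two edge lengths of the mean
and finding the combinatorics of its geodesics are both equivalent to the
problem $\Pos$ of Allender et al.\ \cite{ABKM}
(Theorem~\ref{t:complete}).  Thus either task takes polynomially many bit
operations if and only if every decision problem that is polynomial on
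the real RAM does.  The topology alone is at least as hard as the sum of
square roots problem (Proposition~\ref{p:sqrt}).

The proof begins by extending the variance to a convex function on a
single Euclidean orthant, whose minimizer turns out to be a tree
(Section~\ref{s:variance}).  Minimizing this function is dual to a flow
problem with concave gains (Section~\ref{s:network}), of the kind that
V\'egh \cite{VeghConcave} solves in time polynomial in $\log(1/\eps)$.
We follow a central path for this problem and show that it changes
character only polynomially many times.  Each stretch between two changes
can be crossed in one long step, even if it spans exponentially many
binary orders of magnitude (Section~\ref{s:computing}).

Several ideas come from elsewhere.  Recording arcs of large flow and
solving a trial problem on them is the strategy of V\'egh's algorithm for
separable convex flows without gains \cite{VeghSeparable}.  Fitting pairs
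come from Olver and V\'egh \cite{OV}, and the combination of proximity
with piecewise linear approximation from Hochbaum and Shanthikumar
\cite{HS}.  Newton's method and root separation were combined to get
exact answers in \cite{Tiwari,ESY}.  Simulating arithmetic by Taylor
expansion at very small values, as in Section~\ref{s:hard}, is a known
device in real complexity theory; see \cite{MS}.  The extension to
orthant spaces and the limits of the results are discussed in
Section~\ref{s:orthant}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree space and exact computation}\label{s:prelim}

This section fixes notation and states the background results that we
use.

\subsection{Geodesics and means}

A \emph{split} is a partition of the leaf set $\{0,\ldots,n\}$ into two
nonempty parts.  Splits $a$ and $b$ are \emph{incompatible}, written
$a\nsim b$, if each part of $a$ meets each part of~$b$.  A point of tree
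space $\cT_n$, or \emph{tree}, is a nonnegative vector indexed by splits
whose support contains no incompatible pair.  The support is its
\emph{topology}, and the splits in the support are its \emph{edges}.  A
\emph{star tree} has no interior edges, that is, no edges with at least
two leaves on each side.  The distance $d$ is the length metric induced
by the Euclidean norm.  We write $x_A$ for the restriction of a vector
$x$ to a set~$A$.

\begin{thm}[{\cite{OP}; see \cite[Sections 1.2 and 3.2.2]{MOP}}]\label{t:OP}
Let $x$ and $t$ be trees.  The edges of $x$ that are incompatible with
some edge of $t$, and the edges of $t$ that are incompatible with some
edge of $x$, have partitions into nonempty sets $A_1,\ldots,A_k$ and
$B_1,\ldots,B_k$ such that
\[
  d(x,t)^2=\norm{x-t}^2+2\sum_{i=1}^k\norm{x_{A_i}}\,\norm{t_{B_i}}
\]
and the following hold.
\begin{enumerate}[\quad\rm(P1)]
\item If $a\in A_i$, $b\in B_j$, and $a\nsim b$, then $i\le j$.
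\item The ratios $\rho_i=\norm{x_{A_i}}/\norm{t_{B_i}}$ are nondecreasing.
\item For each $i$, some nonnegative matrix supported on the incompatible
pairs in $A_i\times B_i$ has row sums $x_a^2/\rho_i^2$ and column sums
$t_b^2$.
\end{enumerate}
\end{thm}

Merging pairs $(A_i,B_i)$ of equal ratio gives the unique \emph{minimal
support} of the geodesic.  It records the order in which edges are
exchanged along the way.

A \emph{sample} consists of trees $T^1,\ldots,T^r$ with positive weights
$\omega_\ell$ that sum to~$1$.  Its \emph{mean} $\bar x$ is the tree that
minimizes the \emph{variance} $\sum_\ell\omega_\ell\,d(x,T^\ell)^2$.  The
\emph{type} of the mean is its topology together with the minimal
supports of its $r$ geodesics to the sample trees.  Supports are the data
that index the multivistal cells of \cite[Section~3.4]{MOP}, and they fix
the algebraic formula for the variance.

\subsection{Models of computation}

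A \emph{real RAM} performs $+,-,\times,\div,\sqrt{\ }$ and comparisons on
real numbers at unit cost.  Its only constants are $0$ and $1$, and it
has no floor function.  We use the following subroutine.

\begin{thm}[{\cite{DKNOV}}]\label{t:LP}
A linear program with at most two variables in each inequality can be
solved with a number of arithmetic operations and comparisons that is
polynomial in the numbers of variables and inequalities.
\end{thm}

The programs that arise below are duals of generalized maximum flow
problems, a case that was settled earlier in \cite{VeghGeneralized,OV}.

The problem $\Pos$ asks whether the integer computed from $1$ by a given
straight-line program with operations $+,-,\times$ is positive.  It lies
in the counting hierarchy \cite{ABKM} and is not known to lie in~P.

\begin{lem}\label{l:simulate}
A decision problem on bit strings that a real RAM solves in polynomially
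many steps is solvable in polynomial time by a Turing machine with an
oracle for $\Pos$.
\end{lem}
\begin{proof}
Without square roots this is \cite[Proposition~1.1]{ABKM}, so it suffices
to eliminate them.  After $T$ steps starting from bits, each register
holds an algebraic number of degree at most $2^T$ and binary logarithmic
Weil height at most $2^T$.  Such a number is zero or has absolute value
in $[1/\Lambda,\Lambda]$, where $\Lambda=2^{4^T}$.  Compute each square
root to within $\Lambda^{-10T}$, by bisection on its binary exponent
followed by Newton's iteration.  This takes $\poly(T)$ steps.  Replace
every result smaller than $1/(2\Lambda)$ in absolute value by zero.  Each
operation magnifies existing errors by at most $8\Lambda^3$, so all
errors stay below $1/(4\Lambda)$ and all sign tests are answered
correctly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
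\section{The variance as a Euclidean convex function}\label{s:variance}

In this section we remove the compatibility constraints from the
definition of the mean.

\subsection{A formula for the distance}

An \emph{allocation} of a tree $t$ is a nonnegative matrix $(q_{ab})$,
supported on incompatible pairs, with $\sum_a q_{ab}\le t_b^2$ for
all~$b$.  Let $Y_t$ be the compact convex set of vectors $y\ge0$ for
which some allocation satisfies $y_a^2\le\sum_b q_{ab}$ for all $a$.  For
any nonnegative vector~$x$, set
\[
  h_t(x)=\max_{y\in Y_t}\ x\cdot y .
\]
This function is convex and nondecreasing in $x$, and
$h_{\omega t}=\omega h_t$ for $\omega>0$.

\begin{lem}\label{l:distance}
If $x$ and $t$ are trees, then $d(x,t)^2=\norm{x-t}^2+2h_t(x)$.
\end{lem}
\begin{proof}
The matrices in (P3) together form an allocation with $y_a=x_a/\rho_i$
on~$A_i$.  Hence $h_t(x)\ge\sum_i\norm{x_{A_i}}\norm{t_{B_i}}$.
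Conversely, let $y\in Y_t$ come from an allocation $q$.  Only edges in
the sets $A_i$ contribute to $x\cdot y$, and for $a\in A_i$ properties
(P1) and (P2) give
\[
  2x_ay_a\le \frac{x_a^2}{\rho_i}+\rho_i y_a^2
  \le\frac{x_a^2}{\rho_i}+\sum_j\sum_{b\in B_j}\rho_j\,q_{ab}.
\]
Summing over $a$ gives $2x\cdot y\le2\sum_i\norm{x_{A_i}}\norm{t_{B_i}}$.
\end{proof}

\subsection{Compatibility of the minimizer}

Let $\cE$ be the set of all edges of the sample trees.  Put
$t^\ell=\omega_\ell T^\ell$ and $c=\sum_\ell t^\ell$.  By
Lemma~\ref{l:distance}, the variance of a tree $x$ differs by a constant
from
\begin{equation}\label{eq:F}
  F(x)=\norm x^2-2c\cdot x+2\sum_{\ell=1}^r h_{t^\ell}(x).
\end{equation}
Deleting an edge outside $\cE$ lowers $F$, so $\bar x\in\RR_+^\cE$, as in
\cite[Lemma~5.1]{MOP}.  The function $F$ is strongly convex on all of
$\RR_+^\cE$.

\begin{thm}\label{t:relax}
The minimizer of $F$ on $\RR_+^\cE$ is a tree, and hence is the
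mean~$\bar x$.
\end{thm}
\begin{proof}
Let $x$ be the minimizer and $S$ its support.  By first-order optimality,
there are maximizers $y^\ell\in Y_{t^\ell}$ of $x\cdot y$ with
\begin{equation}\label{eq:KKT}
  x_a=\sum_\ell\,(t^\ell_a-y^\ell_a)\qquad\text{for all }a\in S.
\end{equation}
Let $W$ be the set of elements of $S$ that are incompatible with another
element of $S$, and suppose that $W$ is nonempty.  Minimize
$\sum_{a\in W}x_a^2e^{s_a}$ over $s\in\RR^W$, subject to $s_a+s_b\ge0$
whenever $a\nsim b$.  The minimum is attained, because every element of
$W$ occurs in a constraint.  The Lagrange multipliers form a symmetric
nonnegative matrix $(m_{ab})$, supported on incompatible pairs with
$s_a+s_b=0$, such that the numbers $z_a=x_ae^{s_a/2}$ satisfy
$z_a^2=\sum_b m_{ab}$.

Fix $\ell$, write $t=t^\ell$ and $y=y^\ell$, and let $q$ be an allocation
for~$y$.  Define a second allocation on $W\times W$ by
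$\tilde q_{ab}=m_{ab}t_b^2/z_b^2$, and put
$\tilde y_a=(\sum_b\tilde q_{ab})^{1/2}$.  The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
  \sum_{a\in W}z_a\tilde y_a\ge\sum_{a,b\in W}\frac{m_{ab}t_b}{z_b}
  =\sum_{b\in W}z_bt_b.
\end{equation}
For $\theta\in\RR$ let $A=\{a\in W:s_a\ge\theta\}$.  If $a\in A$ and
$\tilde q_{ab}>0$, then $s_b\le-\theta$, so every element of $S$
incompatible with $b$ lies in~$A$.  Therefore the rows of $\tilde q$
indexed by $A$ and the rows of $q$ indexed by $S\setminus A$ together
form an allocation.  Since $y$ is a maximizer,
$\sum_{a\in A}x_ay_a\ge\sum_{a\in A}x_a\tilde y_a$.  Integrating against
$\frac12e^{\theta/2}d\theta$ and using \eqref{eq:CS} gives
$\sum_Wz_ay_a\ge\sum_Wz_at_a$.  This holds for every~$\ell$, so
\eqref{eq:KKT} yields $\sum_Wz_ax_a\le0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
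\section{The flow network of a sample}\label{s:network}

This section describes a flow problem dual to the minimization of $F$.
It introduces the approximate solutions that the algorithm maintains,
compares them across scales, and shows how to compute one from a rough
guess.

\subsection{Flows and prices}

A \emph{network} is a directed graph with a \emph{supply}
$\beta_v\in\RR$ at each node, in which each arc is either \emph{linear}
or \emph{curved}.  The tail and head of an arc $e$ are always denoted by
$i$ and~$j$.  A \emph{flow} assigns a level $y_e\ge0$ to every arc.  A
linear arc contributes $-y_e$ to its tail and $y_e$ to its head.  A
curved arc contributes $-y_e^2$ to its tail and $2y_e$ to its head.  The
\emph{excess} $\sigma_v=\sigma_v(y)$ is $\beta_v$ plus all contributions
to~$v$.

A flow $y$ and a vector $p$ of positive \emph{prices} on the nodes form a
\emph{fitting pair} if
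\begin{itemize}
\item $y_e=p_j/p_i$ on every curved arc, and
\item $p_j\le p_i$ on every linear arc, with equality when $y_e>0$.
\end{itemize}
Equivalently, each $y_e$ maximizes the value at prices $p$ of the two
contributions of~$e$.  Put
$D(p)=\sum_v\beta_vp_v+\sum_{e\text{ curved}}p_j^2/p_i$.  For arbitrary
$y$ and $p$, completing the square gives
\begin{equation}\label{eq:identity}
  \sum_vp_v\sigma_v(y)=D(p)
  -\sum_{e\text{ curved}}p_i\Big(y_e-\frac{p_j}{p_i}\Big)^2
  -\sum_{e\text{ linear}}y_e(p_i-p_j).
\end{equation}

\begin{defn}\label{d:network}
The \emph{network of the sample} has the following nodes:
\begin{itemize}
\item a \emph{ground} node $0$ with supply $0$;
\item a node $a$ with supply $-2c_a$ for each $a\in\cE$;
\item a node $[\ell,b]$ with supply $(t^\ell_b)^2$ for each edge $b$ of
$T^\ell$;
\item a node $(\ell,a)$ with supply $0$ for each $a\in\cE$ that is
incompatible with an edge of $T^\ell$.
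\end{itemize}
Its linear arcs are $[\ell,b]\to(\ell,a)$ for $a\nsim b$.  Its curved
arcs are $(\ell,a)\to a$ and $0\to a$.  Prices on this network are always
normalized by $p_0=1$.
\end{defn}

Let $N$ be the larger of $1000$ and the total number of nodes and arcs.
It is polynomial in $n$ and~$r$.

\begin{defn}
A fitting pair on the network of the sample is \emph{$\Delta$-centered}
if
\[
  \Delta/2\le p_v\sigma_v\le2\Delta\qquad\text{for all }v\ne0.
\]
The number $\Delta>0$ is its \emph{scale}.  The \emph{load} of an arc is
$\mu_e=p_jy_e/\Delta$.  The \emph{width} of a curved arc is
\[
  w_e=\min\big(\Delta/p_j,\sqrt{\Delta/p_i}\,\big)
     =\frac{y_e}{\max(\mu_e,\sqrt{\mu_e}\,)}.
\]
Primes denote the same quantities for a $\Delta'$-centered pair
$(y',p')$.
\end{defn}

\begin{lem}\label{l:center}
For each $\Delta>0$ there is a fitting pair with $p_v\sigma_v=\Delta$ for
all $v\neq0$.  For every $\Delta$-centered pair, the vector
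$x=(p_a)_{a\in\cE}$ satisfies $\norm{x-\bar x}^2\le2N\Delta$.
\end{lem}
\begin{proof}
Some flow has positive excess at every $v\neq0$: use small levels on the
linear arcs, large levels on the arcs leaving the ground, and zero
elsewhere.  By \eqref{eq:identity}, the function
$D(p)-\Delta\sum_v\log p_v$ therefore attains its minimum subject to
$p_j\le p_i$ on the linear arcs.  Taking the Lagrange multipliers as the
levels of the linear arcs proves the first claim.

Now let $(y,p)$ be $\Delta$-centered.  If $\eta\in Y_{t^\ell}$ comes from
an allocation $q$, then
\[
  2x_a\eta_a\le\frac{p_a^2}{p_{(\ell,a)}}+p_{(\ell,a)}\eta_a^2
  \le\frac{p_a^2}{p_{(\ell,a)}}+\sum_bp_{[\ell,b]}\,q_{ab}.
\]
Summing shows that $F(x)\le D(p)$.  On the other hand, the excesses off
the ground are positive.  So the levels of the arcs $(\ell,a)\to a$ form
a vector $y^\ell\in Y_{t^\ell}$, and $x+\sum_\ell y^\ell\ge c$, because
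the arc $0\to a$ has level~$x_a$.  Hence
$F(\bar x)\ge\norm{\bar x}^2-2\bar x\cdot x\ge-\norm x^2=\sigma_0$.  By
strong convexity and \eqref{eq:identity},
\[
  \norm{x-\bar x}^2\le F(x)-F(\bar x)\le D(p)-\sigma_0
  =\sum_{v\ne0}p_v\sigma_v\le2N\Delta.\qedhere
\]
\end{proof}

\subsection{Comparing centered pairs}

Let $(y,p)$ and $(y',p')$ be fitting pairs with $p_0=p'_0=1$.  Applying
\eqref{eq:identity} to all four combinations of flows and prices gives
\begin{equation}\label{eq:monotone}
  \sum_{v\ne0}(p_v\sigma'_v+p'_v\sigma_v)
  +\sum_{e\text{ curved}}p_i(y'_e-y_e)^2
  \le\sum_{v\ne0}(p_v\sigma_v+p'_v\sigma'_v).
\end{equation}
This controls $y'_e-y_e$ only quadratically.  A cut gives a linear bound.

\begin{lem}\label{l:cut}
Let $(y,p)$ and $(y',p')$ be fitting pairs on any network.  Let
$S=\{u:p'_u/p_u>\tau\}$ for some $\tau$, and let $e$ be an arc with one
end $v\in S$ and one end $\bar v\notin S$.  If the contributions of $e$
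to these ends change by $\delta_v$ and $\delta_{\bar v}$ from $y$
to~$y'$, then
\[
  p'_v|\delta_v|\le\sum_{u\in S}p'_u(\sigma'_u-\sigma_u)
  \qquad\text{and}\qquad
  p_{\bar v}|\delta_{\bar v}|\le\sum_{u\notin S}p_u(\sigma_u-\sigma'_u).
\]
If $e$ is curved, then $p_u|\delta_u|\ge p_j|y'_e-y_e|$ at each of its
ends~$u$.
\end{lem}
\begin{proof}
On an arc entering $S$ the ratio $p_j/p_i$ strictly increases, so the
level does not decrease; for a linear arc this is because the old level
is zero.  Likewise, on an arc leaving $S$ the level does not increase.
So the contribution of each crossing arc rises at its end in $S$ and
falls at its other end.  An arc inside $S$ adds a nonnegative amount to
the first sum, because $y'$ maximizes its value at prices~$p'$.  In the
same way, an arc outside $S$ adds a nonnegative amount to the second sum.
This proves both inequalities.  For the last claim, $p_u|\delta_u|$
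equals $2p_j|y'_e-y_e|$ at the head and $p_i(y_e+y'_e)|y'_e-y_e|$ at the
tail.
\end{proof}

\begin{prop}\label{p:proximity}
Let $(y,p)$ be $\Delta$-centered and $(y',p')$ be $\Delta'$-centered,
where $\Delta'\le\Delta$.
\begin{enumerate}[\quad\rm(a)]
\item Every node satisfies $\Delta'/(8N\Delta)\le p'_v/p_v\le8N$.
\item Every curved arc satisfies $|y'_e-y_e|\le2Nw_e$.
\item A linear arc with $\mu_e>2N$ has $p'_i=p'_j$.
\item A curved arc with $\mu_e\ge4N$ has
$|y'_e/y_e-1|\le2N/\mu_e\le\frac12$ and $\mu'_e\ge\mu_e/(16N)$.
\end{enumerate}
\end{prop}
\begin{proof}
The right side of \eqref{eq:monotone} is at most $4N\Delta$, and all
terms on the left are nonnegative.  This gives (a), and also
$|y'_e-y_e|\le2\sqrt{N\Delta/p_i}$ for curved arcs.

Suppose that $p'/p$ differs at the two ends of $e$, and apply
Lemma~\ref{l:cut} with $\tau$ between the two values.  If $\tau\ge1$,
then $0\notin S$ and $p_v\le p'_v$, and we use the first inequality.  If
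$\tau<1$, then $0\in S$, and we use the second.  In both cases
$p_u|\delta_u|\le2N\Delta$ at one end $u$ of~$e$.  For a curved arc this
gives $|y'_e-y_e|\le2N\Delta/p_j$, which completes~(b).  For a linear arc
with $y_e>0$ and $p'_i\ne p'_j$ we have $y'_e=0$, so it gives
$\mu_e\le2N$, which proves~(c).  Part (d) follows from (a) and~(b).
\end{proof}

\subsection{Centering from a guess}

\begin{prop}\label{p:centering}
Let $K\ge N$ be an integer.  Suppose that we are given $\Delta$, prices
$\bar p$, and levels $\hat y_e\ge0$ on the curved arcs.  In $\poly(K)$
operations we can either return a $\Delta$-centered pair or report
failure.  Failure does not occur if some $\Delta$-centered pair $(y,p)$
satisfies
\[
  1/K\le\bar p_v/p_v\le K\ \text{ for all }v
  \qquad\text{and}\qquad
  |\hat y_e-y_e|\le Kw_e\ \text{ for all curved }e.
\]
\end{prop}
\begin{proof}
Assume that such a pair exists; otherwise we run the same procedure and
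check its output.  Put
$\bar w_e=\min(\Delta/\bar p_j,\sqrt{\Delta/\bar p_i})$, which is within
a factor $K$ of~$w_e$.  Define windows
\[
  I_v=[K^{-3}\bar p_v,K^3\bar p_v]\qquad\text{and}\qquad
  I_e=\{\eta\ge0:|\eta-\hat y_e|\le K^3\bar w_e\},
\]
and cut each into $K^{15}$ equal pieces.  Let $\phi_e(\eta)$ equal
$\eta^2$ outside $I_e$ and interpolate $\eta^2$ linearly on each piece.
Let $\psi_v(s)$ have derivative $-\Delta/s$ outside $I_v$, and constant
derivative $-\Delta/s_1$ on a piece $[s_1,s_2]$.  Consider the convex
function
\[
  \Phi(q)=\sum_{v\ne0}\big(\beta_vq_v+\psi_v(q_v)\big)
          +\sum_{e\text{ curved}}q_i\,\phi_e(q_j/q_i)
\]
on prices with $q_j\le q_i$ on linear arcs.  Up to an additive constant
it is at least $D(q)-\Delta\sum\log q_v$, so it has a minimizer.  Let $q$
be any minimizer.  Let $y'$ be the flow fitting $q$ whose linear levels
are the Lagrange multipliers.  We claim that $(y',q)$ is
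$\Delta$-centered.

First compare the subgradients of $\Phi$ with the gradient of
$D-\Delta\sum\log q_v$.  On a piece of $I_v$, the function $\Delta/s$
varies by at most $K^{-3}\Delta/p_v$.  A piece $[\eta_1,\eta_2]$ of $I_e$
has $\eta_2-\eta_1\le2K^{-11}w_e$ and $\eta_2\le y_e+2K^4w_e$.  On it,
the partial derivatives $2\eta$ and $-\eta^2$ of $q_j^2/q_i$, where
$\eta=q_j/q_i$, are replaced by $\eta_1+\eta_2$ and $-\eta_1\eta_2$.
Since
\[
  w_e\le\Delta/p_j,\qquad y_ew_e\le\Delta/p_i,\qquad w_e^2\le\Delta/p_i,
\]
the errors are at most $K^{-3}\Delta/p_j$ and $K^{-3}\Delta/p_i$.
Subgradients at breakpoints are convex combinations of the adjacent
gradients and obey the same bounds.  Optimality of $q$ therefore gives
\[
  |\sigma'_v-\Delta/q_v|\le N^{-2}\Delta/p_v\qquad\text{for all }v\ne0.
\]
Put $z_v=q_v/p_v$.  Inequality \eqref{eq:monotone} now gives
$\sum_{v\neq0}(z_v/2-N^{-2})\le\sum_{v\neq0}(3+N^{-2}z_v)$, so
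$z_v\le13N$.  Hence $|q_v\sigma'_v-\Delta|\le13\Delta/N$, which proves
the claim.

By Proposition~\ref{p:proximity}(a),(b) with $\Delta'=\Delta$, we have
$q_v\in I_v$ and $q_j/q_i\in I_e$.  So imposing these constraints does
not change the set of minimizers of~$\Phi$.  Within the windows, $\Phi$
is an affine function plus a nonnegative combination of terms
$\max(q_j,\eta q_i)$ and $\max(q_v,s)$.  Its slopes are rational
functions of the breakpoints.  With one new variable for each maximum,
Theorem~\ref{t:LP} finds a minimizer~$q$.  The curved levels are then
determined.  Linear levels that make the pair centered exist by the
claim.  Finding them is an ordinary feasible flow problem on the linear
arcs with $q_i=q_j$.
\end{proof}

\begin{cor}\label{c:halve}
From a $\Delta$-centered pair, a $\Delta/2$-centered pair can be computed
in $\poly(N)$ operations.
\end{cor}
\begin{proof}
A $\Delta/2$-centered pair $(y',p')$ exists by Lemma~\ref{l:center}.  By
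Proposition~\ref{p:proximity}, its prices are within a factor $16N$ of
$p$, and $|y_e-y'_e|\le2Nw_e\le32N^2w'_e$.  Apply
Proposition~\ref{p:centering} with $K=N^3$.
\end{proof}

From now on, fix $U\ge4$ such that all nonzero $t^\ell_b$ lie in
$[1/U,U]$.

\begin{cor}\label{c:start}
For $\Delta_0=(2NU)^2$, a $\Delta_0$-centered pair can be computed in
$\poly(N)$ operations.  Its prices and their reciprocals are at most
$(NU)^{O(1)}$.
\end{cor}
\begin{proof}
Write $\Delta=\Delta_0$ and consider a fitting pair with
$p_v\sigma_v=\Delta$ for all $v\ne0$.  Put
$m_{\ell a}=p_a^2/p_{(\ell,a)}$.  The equation at node $a$ reads
\[
  2p_a^2+2\sum_\ell m_{\ell a}=\Delta+2c_ap_a .
\]
Since $2c_a\le\sqrt\Delta$, it gives $p_a\le\sqrt\Delta$.  The equation
at $[\ell,b]$ gives $p_{[\ell,b]}\ge\Delta/(t^\ell_b)^2$.  The node
$(\ell,a)$ receives flow, so its price is the least price among its
in-neighbors.  Hence $m_{\ell a}\le U^2\le\Delta/(4N)$, and so
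$p_a\ge\sqrt\Delta/2$.  The flow into $(\ell,a)$ has value
$\Delta+m_{\ell a}\le2\Delta$, so
$p_{[\ell,b]}\le3N\Delta/(t^\ell_b)^2$.  Thus all prices are known to
within a factor $3N$.  All curved loads are at most $1$, so $y_e\le w_e$.
Apply Proposition~\ref{p:centering} with $\hat y=0$ and $K=3N$.  The
bounds on the resulting prices follow from
Proposition~\ref{p:proximity}(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the mean exactly}\label{s:computing}

Repeated halving would reach accuracy $\eps$ in about $\log(1/\eps)$
steps.  This section shows how to skip all but $O(N)$ of them.

Fix $0<\eps<1$ and put $\Delta_k=2^{-k}\Delta_0$.  Let $k^*$ be the least
power of $2$ with $\Delta_{k^*}\le\eps^2/(8N^2)$.  All scales below lie
between $\Delta_{k^*}$ and~$\Delta_0$.  By Corollary~\ref{c:start} and
Proposition~\ref{p:proximity}(a), we can fix a number
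\[
  Z=(NU/\eps)^{O(1)},\qquad Z\ge N^4,
\]
such that these scales, and the prices of all centered pairs at these
scales, lie in $[1/Z,Z]$.

\subsection{Long steps}

Let $(y,p)$ be a $\Delta$-centered pair, called \emph{current}.  Suppose
that some linear arcs are marked as \emph{locked}.  We require that every
linear arc of current load greater than $2N$ be locked, and that every
locked arc have equal prices at its ends in all centered pairs of scale
at most~$\Delta$.  Call a curved arc \emph{light} if $\mu_e<4N$,
\emph{heavy} if $\mu_e\ge N^{25}$, and \emph{medium} otherwise.

\begin{defn}
A $\Delta'$-centered pair $(y',p')$ with $\Delta'\le\Delta$ is
\emph{quiet} if
\begin{enumerate}[\quad\rm(Q1)]
\item $\mu'_e\le2N$ for every unlocked linear arc, and
\item $\mu'_e\le N^2\max(\mu_e,4N)$ for every light or medium arc.
\end{enumerate}
\end{defn}

The current pair is itself quiet.  The next proposition is the heart of
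the algorithm.  Its cost does not depend on the ratio $\Delta/\Delta'$
except through $\log\log Z$.

\begin{prop}\label{p:long}
Given the current pair, the locked arcs, and $\Delta'\le\Delta$, in
$\poly(N)\log\log Z$ operations we can either return a $\Delta'$-centered
pair or report failure.  Failure does not occur if a quiet
$\Delta'$-centered pair exists.
\end{prop}

\begin{proof}
Let $(y',p')$ be a quiet $\Delta'$-centered pair.  Without knowing it, we
compute levels $\hat y$ and prices $\bar p$ that approximate it in the
sense of Proposition~\ref{p:centering}, with $K=N^{57}$.

\medskip\noindent\emph{Step 1: freezing the weak arcs.}
Put $\hat y_e=0$ on light arcs and unlocked linear arcs, and
$\hat y_e=y_e$ on medium arcs.  Call all of these arcs \emph{frozen}.
Then
\begin{equation}\label{eq:frozen}
  |\hat y_e-y'_e|\le4N^3w'_e\qquad\text{for light and medium }e.
\end{equation}
For a light arc this is immediate from (Q2).  For a medium arc,
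Proposition~\ref{p:proximity}(d) gives $|y_e-y'_e|\le4Ny'_e/\mu_e$, and
(Q2) gives $y'_e\le N^2\mu_ew'_e$.  By \eqref{eq:frozen} and (Q1),
replacing $y'_e$ by $\hat y_e$ on a frozen arc changes $p'_v\sigma_v$ by
at most $(8N^3+16N^6)\Delta'$ at each end~$v$.

Form the \emph{reduced network} as follows.  Delete the frozen arcs,
adding their contributions at levels $\hat y$ to the supplies.  Then
contract the locked arcs, adding the supplies of merged nodes.  Only the
heavy arcs remain, and $p$ and $p'$ are still well defined.  The ground
meets no linear arc, so it is not merged.  Let $D^\circ$ be the function
$D$ of the reduced network.  Its gradient $\sigma^\circ(q)$ is the excess
of the flow that fits~$q$.  The bounds above give
\begin{equation}\label{eq:residual}
  \sum_{v\ne0}p'_v\,|\sigma^\circ_v(p')|\le N^8\Delta'.
\end{equation}
This holds for every quiet pair, including the current one.  Choose an
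\emph{anchor} node in each connected component of the reduced network,
taking the ground in its own component.

\medskip\noindent\emph{Step 2: balancing the heavy arcs.}
Run Newton's method on $D^\circ$, starting at $p$ and keeping the prices
of the anchors fixed.  We analyze it on the set $\Omega$ of such $q$ with
$\frac12<q_v/p_v<2$ for all~$v$.  There every heavy arc has
$m_e:=q_j^2/q_i\ge N^{25}\Delta/8$.  Consider a direction
$(\alpha_vq_v)_v$ in which $\alpha$ vanishes at the anchors.  The second
and third derivatives of $D^\circ$ in this direction are
\[
  2\sum_em_e(\alpha_j-\alpha_i)^2\qquad\text{and}\qquad
  -6\sum_em_e(\alpha_j-\alpha_i)^2\alpha_i .
\]
Put $G=9D^\circ/(N^{24}\Delta)$.  Every node is joined to an anchor by at
most $N$ heavy arcs, so
\[
  \max_v\alpha_v^2\le N\sum_e(\alpha_j-\alpha_i)^2\le\tfrac49\,G''.
\]
Thus $G$ has positive definite Hessian and $|G'''|\le2(G'')^{3/2}$; that
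is, $G$ is self-concordant on~$\Omega$.

Let $\lambda$ be the Newton decrement, the maximum of $G'/\sqrt{G''}$
over all directions.  By \eqref{eq:residual} for the current pair,
$\lambda\le6N^{-16}$ at~$p$.  A Newton step changes each price by a
factor in $[1-\lambda,1+\lambda]$.  As long as the step stays in
$\Omega$, the new decrement is at most $(\lambda/(1-\lambda))^2$
\cite[Theorem~4.1.14]{Nesterov}.  By induction, all iterates are within a
factor $1\pm N^{-15}$ of $p$, and $\lambda$ decreases quadratically.  The
Hessian of $G$ is bounded by $Z^{O(1)}$ on~$\Omega$.  So after
$O(\log\log Z)$ steps we have prices $\hat p$ for which
$\hat\sigma=\sigma^\circ(\hat p)$ satisfies $|\hat\sigma_v|\le Z^{-3}$ at
all nodes other than anchors.  At those nodes,
\begin{equation}\label{eq:balanced}
  p'_v|\hat\sigma_v|\le N^{-4}\Delta'.
\end{equation}
Put $\hat y_e=\hat p_j/\hat p_i$ on the heavy arcs.

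\medskip\noindent\emph{Step 3: accuracy of the levels.}
Fix a component $C$ with anchor $z$.  Rescale $\hat p$ on $C$ to a vector
$q$ with $q_z=p'_z$; this does not change $\hat y$ or $\hat\sigma$.  On
heavy arcs, both $\hat y_e$ and $y'_e$ are within a factor
$1\pm3N^{-15}$ of $y_e$, by Step~2 and Proposition~\ref{p:proximity}(d).
Hence $\frac12\le q_v/p'_v\le2$ on~$C$.

Let $e$ be a heavy arc of $C$ with $\hat y_e\neq y'_e$.  Apply
Lemma~\ref{l:cut} to the fitting pairs $(y',p')$ and $(\hat y,q)$ on $C$,
using the side of the cut that does not contain~$z$.  By
\eqref{eq:residual} and \eqref{eq:balanced}, it gives
$p'_j|\hat y_e-y'_e|\le4(N^8+1)\Delta'\le N^9\Delta'$.  Since
$\mu'_e\ge N^{24}/16$ by Proposition~\ref{p:proximity}(d), we conclude
that
\begin{equation}\label{eq:heavy}
  |\hat y_e-y'_e|\le N^9w'_e\qquad\text{and}\qquad
  p'_i(\hat y_e-y'_e)^2\le\frac{N^{18}\Delta'}{\mu'_e}\le16N^{-6}\Delta'.
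\end{equation}
By \eqref{eq:frozen} and \eqref{eq:heavy}, the levels $\hat y$ are
accurate enough.  Moreover, \eqref{eq:identity} on $C$ gives
\[
  \sum_{v\in C}p'_v\sigma^\circ_v(p')
  =\sum_{v\in C}p'_v\hat\sigma_v+\sum_{e\text{ in }C}p'_i(\hat y_e-y'_e)^2,
\]
and therefore
\begin{equation}\label{eq:anchor}
  \Big|\sum_{v\in C}p'_v\sigma^\circ_v(p')-p'_z\hat\sigma_z\Big|
  \le N^{-2}\Delta'.
\end{equation}

\medskip\noindent\emph{Step 4: locating the prices.}
Return to the original network, representing each anchor by one of the
nodes merged into it.  The unknown prices $p'$ obey the following bounds,
all of whose coefficients are known.
\begin{enumerate}[\quad\rm(U1)]
\item $p'_0\le1$.
\item $p'_j\le(N^{27}\Delta'p'_i)^{1/2}$ on light and medium arcs.
\item $p'_i\le4N^{27}\Delta'/y_e^2$ on medium arcs.
\item $p'_z\le2N^8\Delta'/\hat\sigma_z$ at anchors $z\ne0$ with
$\hat\sigma_z>0$.
\item $p'_j\le p'_i$ on linear arcs, and $p'_i\le p'_j$ on locked arcs.
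\item $p'_j\le(1+\frac1N)\,y_ep'_i$ and $p'_i\le(1+\frac1N)\,p'_j/y_e$ on
heavy arcs.
\end{enumerate}
Here (U2), (U3), and (U6) follow from (Q2) and
Proposition~\ref{p:proximity}(d), while (U4) follows from
\eqref{eq:residual} and \eqref{eq:anchor}.

Start with $\bar p_v=Z$ for all~$v$.  To \emph{apply} one of these
bounds, evaluate its right side at $\bar p$, and lower the coordinate of
$\bar p$ on its left side to that value if it is larger.  This preserves
$\bar p\ge p'$.  A \emph{sweep} applies all of (U1)--(U4), and then makes
$N$ passes through (U5) and (U6).  Let $\rho=\max_v\bar p_v/p'_v$.  We
show that after a sweep this maximum is at most $N^{28}\sqrt\rho$.

Fix a node $v$.  Let $S$ be the set of nodes reachable from $v$ by
traversing heavy and locked arcs in either direction, and linear arcs
with $y'_e>0$ from head to tail.  It is a union of components of the
reduced network.  We claim that $S$ contains one of the following:
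\begin{enumerate}[\quad(i)]
\item the ground;
\item the head of a light or medium arc with $\mu'_e\ge N^{-2}$;
\item the tail of a medium arc;
\item an anchor $z\neq0$ with $p'_z\hat\sigma_z\ge N^{-2}\Delta'$.
\end{enumerate}
Suppose not.  Medium arcs have $\mu'_e\ge\frac14$, so no medium arc
meets~$S$.  Thus $\sum_{u\in S}p'_u\sigma'_u$ consists of the sums in
\eqref{eq:anchor}, one for each component, plus the values of the
contributions to $S$ of light arcs and unlocked linear arcs.  Each
component adds at most $2N^{-2}\Delta'$, and so does each light arc.  A
linear arc with $y'_e>0$ adds at most zero: its ends have equal prices,
and if its head is in $S$ then so is its tail.  The total is at most
$4\Delta'/N$.  But it is at least $\Delta'/2$, since the pair is centered
and $0\notin S$.  This proves the claim.

Let $u\in S$ be a node as in (i), (ii), (iii), or (iv).  After (U1),
(U2), (U3), or (U4) is applied, the ratio $\bar p_u/p'_u$ is at most
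\[
  1,\qquad (N^{29}\rho)^{1/2},\qquad 36N^{27},\qquad\text{or}\qquad 2N^{10},
\]
respectively.  The passes through (U5) and (U6) carry this bound back to
$v$ along the path by which $u$ was reached.  They lose a factor of at
most $(1+\frac1N)^{2N}<8$.  Hence $\bar p_v/p'_v\le N^{28}\sqrt\rho$
after the sweep, as asserted.

Initially $\rho\le Z^2$, so $O(\log\log Z)$ sweeps give $\rho\le N^{57}$.
Proposition~\ref{p:centering} completes the proof.
\end{proof}

\subsection{The algorithm}

A \emph{long step to $k$} is a call of Proposition~\ref{p:long} with
$\Delta'=\Delta_k$.

\begin{alg}[Long-step method for the mean]\label{a:mean}\
\begin{description}
\item[\normalfont\textsc{input}] a sample $T^1,\ldots,T^r$ with weights,
and an accuracy $\eps$
\item[\normalfont\textsc{output}] a tree within distance $\eps$ of the
mean
\item[\normalfont\textsc{initialize}] Set $k=0$, and let the current pair
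be the one from Corollary~\ref{c:start}.
\item[\normalfont\textsc{while}] $k<k^*$ \textsc{do}
\begin{enumerate}[1.]
\item Lock, permanently, all linear arcs of current load greater than
$2N$.
\item Attempt a long step to $k^*$.  If it succeeds, make its result
current and leave the loop.
\item Regard $k$ as a success, witnessed by the current pair.  By
bisection between $k$ and $k^*$, find $k'$ such that the long step to
$k'$ succeeds and the long step to $k'+1$ fails.
\item Apply Corollary~\ref{c:halve} to the pair obtained for $k'$.  Make
the result current and set $k=k'+1$.
\end{enumerate}
\item[\normalfont\textsc{return}] the vector $(p_a)_{a\in\cE}$, with
entries at most $\sqrt{2N\Delta_{k^*}}$ replaced by zero.
\end{description}
\end{alg}

The bisection maintains a success below a failure, so it does not need
success to be monotone in the scale.

\begin{thm}\label{t:loglog}
Algorithm~\ref{a:mean} returns a tree within distance $\eps$ of the mean,
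all of whose edges are edges of the mean.  It uses
$\poly(n,r)\,(\log\log(U/\eps))^2$ operations on a real RAM.
\end{thm}
\begin{proof}
The locked arcs meet the requirements of Proposition~\ref{p:long} by
Proposition~\ref{p:proximity}(c).  The pair produced in Step~4 has a
scale to which the long step failed, so it is not quiet with respect to
the previous current pair.

If it violates (Q1), then the next round locks a new arc.  This happens
at most $N$ times.  Suppose that it violates (Q2) at~$e$.  Let $M_e$ be
the maximum of $4N$ and the loads of $e$ in all earlier current pairs,
and let $\mu_e$ be the load in the last of them.  By
Proposition~\ref{p:proximity}(d),
\[
  M_e\le16N\max(\mu_e,4N)\le16N^{26}.
\]
The new load exceeds $N^2\max(\mu_e,4N)\ge NM_e/16\ge\sqrt N\,M_e$.  So
$M_e$ grows by a factor of at least $\sqrt N$, and this can happen only
$O(1)$ times for each arc.  There are therefore $O(N)$ rounds.

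Each round makes $O(\log k^*)=O(\log\log Z)$ long steps, and each scale
$\Delta_k$ is computed by repeated squaring in $O(\log k^*)$ operations.
This gives the operation count.  By Lemma~\ref{l:center}, each entry that
is kept belongs to an edge of $\bar x$, and each entry of the output is
in error by at most $2\sqrt{2N\Delta_{k^*}}$.  So the output lies in the
orthant of $\bar x$, within distance~$\eps$ of it.
\end{proof}

\subsection{The topology and type of the mean}

\begin{thm}\label{t:exact}
Let the weights and edge lengths of the sample be rational numbers with
at most $L\ge2$ bits.  A real RAM computes each of the following exactly
in $\poly(n,r)\log^2L$ operations:
\begin{enumerate}[\quad\rm1.]
\item the sign of $P(\bar x)$, for a given polynomial $P$ on $\RR^\cE$ of
degree at most $2$ with $L$-bit rational coefficients;
\item the topology of the mean;
\item the type of the mean.
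\end{enumerate}
In the Turing model, each is computable in polynomial time with an oracle
for $\Pos$.
\end{thm}
\begin{proof}
By Theorem~\ref{t:relax}, the mean is the unique $x\ge0$ with the
following property: for all $x'\ge0$ and all $y^\ell\in Y_{t^\ell}$,
there are $\tilde y^\ell\in Y_{t^\ell}$ such that
\[
  \norm x^2-2\Big(c-\sum_\ell y^\ell\Big)\cdot x
  \le\norm{x'}^2-2\Big(c-\sum_\ell\tilde y^\ell\Big)\cdot x'.
\]
Here all vectors and allocations may be indexed by~$\cE$.  Thus the
singleton $\{P(\bar x)\}$ is defined by a formula with three blocks of
quantifiers and $\poly(N)$ variables.  It involves $\poly(N)$ polynomials
of degree at most $2$, with integer coefficients of $L\poly(N)$ bits.
Quantifier elimination \cite[Theorem~14.16]{BPR} gives an equivalent
formula in one variable whose coefficients have $L\,2^{\poly(N)}$ bits.
Since it defines a single point, one of its nonzero polynomials vanishes
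there.  By Cauchy's bound on roots,
\[
  P(\bar x)=0\qquad\text{or}\qquad|P(\bar x)|\ge2^{-L\,2^{\poly(N)}}.
\]
So the sign can be read off from an approximation with $\eps=2^{-2^s}$,
where $s=\log_2L+\poly(N)$.  This $\eps$ is obtained by $s$ squarings,
and Theorem~\ref{t:loglog} proves Claim~1.  Taking $P=x_a$ for each
$a\in\cE$ gives Claim~2.

For Claim~3, run the algorithm of \cite{OP} on $\bar x$ and each sample
tree $t$.  It compares ratios and solves polynomially many maximum flow
problems.  After denominators are cleared, the capacities are
$\bar x_a^2\norm{t_B}^2$ and $t_b^2\norm{\bar x_A}^2$ for sets of edges
$A$ and~$B$.  The shortest augmenting path method only adds, subtracts,
and compares.  So every branch tests the sign of a linear form in the
numbers $\bar x_a^2$, with coefficients of $L\poly(N)$ bits, and Claim~1
decides it.  The final statement follows from Lemma~\ref{l:simulate}.
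\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arithmetic encoded by the mean}\label{s:hard}

This section explains why doubly exponential accuracy and exact
arithmetic are needed.  All samples here have equal weights, and all
their pendant edges have length~$1$.  Pendant edges are compatible with
everything and are ignored.

\subsection{Short edges and square roots}

\begin{lem}\label{l:realize}
Let $A$ and $B$ be nonempty finite sets.  Let $c_a$ for $a\in A$ and
$t_b$ for $b\in B$ be positive rationals, and let $A_b\subseteq A$.  In
polynomial time one can construct a sample of trees with one interior
edge each, such that the interior edges of the mean are indexed by
elements of $A$ and their lengths minimize
\[
  \tfrac12\norm x^2+H(x)\quad\text{on }\RR_+^A,\qquad\text{where }
  H(x)=\sum_{b\in B}t_b\norm{x_{A_b}}-c\cdot x.
\]
In particular, the mean is a star tree if and only if $H\ge0$ on
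$\RR_+^A$.
\end{lem}
\begin{proof}
Form a graph on $A\sqcup B\sqcup\{f_1,f_2\}$ by joining $f_1$ to $f_2$,
and joining each $b\in B$ to $f_1$, $f_2$, and all of~$A_b$.  Take one
leaf for each edge of this graph, two leaves for each vertex, and one
extra leaf.  Assign to each vertex the split that separates its own two
leaves and the leaves of its incident edges from all others.  Two of
these splits are incompatible exactly when their vertices are adjacent.

Take one sample tree for each of the $r$ vertices.  Give its interior
edge the length $rc_a$, $rt_b$, or $rM$, according as the vertex is $a$,
$b$, or $f_i$, where $M=\sum_bt_b$.  If a tree $t$ has a single interior
edge, of length $s$, then $h_t(x)$ is $s$ times the norm of $x$ on the
splits incompatible with that edge.  So $F/2$ is the displayed function
on~$\RR_+^A$.

It remains to see that the mean has no other interior edges.  If a tree
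$x$ contains $f_1$, then it contains neither $f_2$ nor any element
of~$B$, and deleting $f_1$ lowers $F$ by at least
$x_{f_1}^2-2Mx_{f_1}+2Mx_{f_1}>0$.  The same holds for $f_2$.  If
$x_B\ne0$, then deleting $B$ lowers $F$ by at least
$\norm{x_B}^2-2\sum_bt_bx_b+4M\norm{x_B}>0$.  The last claim holds
because $H$ is positively homogeneous.
\end{proof}

\begin{ex}\label{e:tiny}
Let
\[
  H(x)=\sum_{i=1}^k\sqrt{x_{i-1}^2+x_i^2}-\tfrac12x_0-\sum_{i=1}^kx_i .
\]
The resulting sample has $O(k)$ trees, $O(k)$ leaves, and half-integer
edge lengths of size $O(k^2)$.  Put $\delta_0=\frac12$ and
$\delta_i=1-\sqrt{1-\delta_{i-1}^2}$, so that
$0<\delta_i\le\delta_{i-1}^2$.  By the Cauchy--Schwarz inequality, the
$i$th square root is at least $\delta_{i-1}x_{i-1}+(1-\delta_i)x_i$.
Hence $H(x)\ge-\delta_kx_k$, with equality at a suitable positive vector.
The mean is therefore not a star tree, yet its interior edges have total
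norm at most $2\delta_k\le2^{1-2^k}$.
\end{ex}

The \emph{sum of square roots} problem asks whether
$\sum_i\sqrt{n_i}\ge k$, for given integers $n_i\ge2$ and $k\ge1$.  It
reduces to $\Pos$ and is not known to lie in NP; see \cite{ABKM}.

\begin{prop}\label{p:sqrt}
The sum of square roots problem reduces in polynomial time to deciding
whether the mean of a sample is a star tree.
\end{prop}
\begin{proof}
Apply Lemma~\ref{l:realize} to
\[
  H(x)=\sum_i\Big(\frac{n_i+1}2\sqrt{x_0^2+x_i^2}-\frac{n_i-1}2\,x_i\Big)-kx_0 .
\]
For fixed $x_0\ge0$, the minimum over the other variables is
$(\sum_i\sqrt{n_i}-k)\,x_0$.
\end{proof}

\subsection{Arithmetic circuits}

\begin{thm}\label{t:complete}
The following problems are equivalent to $\Pos$ under polynomial-time
Turing reductions:
\begin{enumerate}[\quad\rm1.]
\item given a rational sample and splits $a$ and $a'$, decide whether
$\bar x_a>\bar x_{a'}$;
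\item given a rational sample, find the type of its mean.
\end{enumerate}
Both remain $\Pos$-hard when the topology of the mean is supplied and
each sample tree has at most two interior edges.
\end{thm}

\begin{proof}
Both problems reduce to $\Pos$ by Theorem~\ref{t:exact}.  For the
converse, we store the value of each gate of a circuit, multiplied by a
very small positive number, as the difference of two edge lengths of the
mean.

\medskip\noindent\emph{Step 1: a normal form.}
Replace the output $v$ of the given program by $2v-1$, so that it is
nonzero.  Arrange the computation in layers $J,J+1,\ldots,J+K$ of $W$
gates each, with $J$ to be chosen later.  We want all gates in layer $J$
to have value~$1$, and every later gate $g$ to have value
\begin{equation}\label{eq:gate}
  v_g=\tfrac12\sum_{a\ne b}\chi_{gab}\,v_av_b,\qquad\chi_{gab}=\pm1,
\end{equation}
where $(a,b)$ runs over ordered pairs of distinct gates in the preceding
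layer.  In \eqref{eq:gate}, the coefficient of each product $v_av_b$ can
be any of $-1,0,1$.  So it suffices to keep, in each layer, two copies of
the constant $1$ and two copies of every register of the program, and to
write sums and copies using products with~$1$.  Then $K$ and $W$ are
linear in the length of the program.  In front of these layers put layers
$0,\ldots,J-1$, also of $W$ gates, and set $\chi_{gab}=1$ for $g$ in
layers $1,\ldots,J$.

\medskip\noindent\emph{Step 2: the sample.}
Give each gate $g$ two variables $x_{g^\pm}=u_g\pm s_g$.  Put
$c_{g^\pm}=1\pm\frac14$ in layer $0$, and $c_{g^\pm}=1$ elsewhere.  For
each triple $(g,a,b)$ with a sign, let
\[
  \phi_{gab}=\sum_{\alpha\beta\gamma=-\chi_{gab}}
     \psi(x_{a^\alpha},x_{b^\beta},x_{g^\gamma}),
\]
where $\psi$ is the Euclidean norm on $\RR^3$ and
$\alpha,\beta,\gamma\in\{\pm1\}$.  Apply Lemma~\ref{l:realize} with
\[
  H=\tau\sum\phi_{gab}-c\cdot x,\qquad \tau=\frac1{C_0(J+K)W^3},
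\]
where $C_0$ is a large absolute constant.  The constants implied by
$O(\cdot)$ below are absolute and independent of~$C_0$.  The function
$\tau\sum\phi_{gab}$ is $4/C_0$-Lipschitz, so the minimizer is within
$4/C_0$ of~$c$.  All its coordinates therefore lie in
$[\frac12,\frac32]$.  In particular, the topology of the mean is known
and the gradient vanishes at the minimizer.

\medskip\noindent\emph{Step 3: the equations.}
Write $\phi_{gab}=\mathsf E-\chi_{gab}\mathsf O$, where
$\mathsf E=\frac12\sum\psi$ and
$\mathsf O=\frac12\sum\alpha\beta\gamma\,\psi$ are sums over all eight
choices of signs.  In each of $s_a,s_b,s_g$, the function $\mathsf E$ is
even and $\mathsf O$ is odd.  Consequently
\[
  \partial\mathsf E/\partial s_g=s_g\,\mathsf P\qquad\text{and}\qquad
  \partial\mathsf O/\partial s_g=s_as_b\,\mathsf Q,
\]
and symmetrically for $a$ and $b$.  Here $\mathsf P$ is an average of
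values of $\partial^2\mathsf E/\partial s_g^2$, and $\mathsf Q$ is an
average of values of
$\partial^3\mathsf O/\partial s_a\partial s_b\partial s_g$.  Both are
fixed smooth functions on $[\frac12,\frac32]^6$.  Convexity gives
$\mathsf P\ge0$.  Since
$\partial_1\partial_2\partial_3\psi=3x_1x_2x_3/\psi^5$, the function
$\mathsf Q$ is bounded below by a positive constant.  For $g$ in layer
$k\ge1$, the minimizer satisfies
\begin{equation}\label{eq:stationary}
  \Big(2+\tau\sum\mathsf P\Big)s_g
  =\tau\sum_{a\ne b}\chi_{gab}\,\mathsf Q\,s_as_b
  +\tau\sum_{h,\,b'}(\chi_{hgb'}+\chi_{hb'g})\,\mathsf Q\,s_hs_{b'} .
\end{equation}
The sum on the left is over the triples containing $g$.  On the right,
$a$ and $b$ lie in layer $k-1$, while $b'\neq g$ lies in layer $k$ and
$h$ lies in layer $k+1$.  Each $\mathsf P$ and $\mathsf Q$ is evaluated
at the variables of its own triple.

Let $S_k\le\frac12$ be the largest $|s_g|$ in layer $k$, with
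$S_{J+K+1}=0$.  For large $C_0$, equation \eqref{eq:stationary} gives
$2S_k\le S_{k-1}^2+2S_kS_{k+1}$.  Hence, for any choice of the signs,
\begin{equation}\label{eq:decay}
  S_k\le S_{k-1}^2\qquad\text{and}\qquad S_k\le2^{-2^k}.
\end{equation}

\medskip\noindent\emph{Step 4: comparison with a symmetric sample.}
Let $x^\circ$ be the minimizer when all signs are $+1$.  That problem is
invariant under permutations of each layer, so $u^\circ_g$ and
$s^\circ_g$ depend only on the layer.  We have $s^\circ>0$ in layer~$0$.
Moving the last sum of \eqref{eq:stationary} to the left shows
inductively that $s^\circ>0$ in every layer.  Let $\eta$ be its value in
layer $J$, so that $0<\eta\le2^{-2^J}$.

The actual objective differs from the symmetric one by terms
$2\tau\mathsf O$ whose three gates lie in layers $J$ and above.  At
$x^\circ$, each of these terms has gradient $O(\tau\eta^2)$.  For large
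$C_0$, strong convexity therefore puts the actual minimizer within
$\eta^2$ of~$x^\circ$.  In particular, $s_g=\eta+O(\eta^2)$ in layer~$J$.

Now let $g$ lie in layer $k>J$.  In \eqref{eq:stationary}, the factor on
the left and the factors $\mathsf Q$ in the first sum are within
$O(\eta^2)$ of their values at $x^\circ$, which depend only on~$k$.  By
\eqref{eq:decay}, the last term is $O(\tau W^2\eta S_{k-1}^2)$.  So there
are numbers $\kappa_k>0$, of order $\tau$, with
\[
  s_g=\kappa_k\Big(\tfrac12\sum_{a\ne b}\chi_{gab}\,s_as_b
      +O(W^2\eta S_{k-1}^2)\Big).
\]
Put $\eta_J=\eta$ and $\eta_k=\kappa_k\eta_{k-1}^2$, and let
$z_g=s_g/\eta_k$ in layer $k\ge J$.  Then $z_g=1+O(\eta)$ in layer $J$.
In later layers $z$ obeys \eqref{eq:gate} up to an error
$O(W^2\eta\max_az_a^2)$, where $a$ ranges over the preceding layer.

The true values satisfy $|v_g|+1\le V:=W^{2^{K+1}}$.  Let $e_k$ be the
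largest $|z_g-v_g|$ in layer~$k$.  As long as $e_{k-1}\le1$, we have
$e_k=O(W^2V^2(e_{k-1}+\eta))$.  Over $K$ layers the error thus grows by a
factor of at most $2^{O(K2^K\log W)}$.  Taking $J=2K+W+C_1$, for a large
absolute constant $C_1$, makes every $e_k$ less than $\frac12$.  At the
output gate $g$, the difference $\bar x_{g^+}-\bar x_{g^-}=2s_g$ then has
the sign of $v_g$.  This proves that the first problem is hard.

\medskip\noindent\emph{Step 5: the type.}
For the output gate $g$, add indices $b^\pm$ to $B$ with
$A_{b^\pm}=\{g^\pm\}$ and $t_{b^\pm}=1$, and raise $c_{g^\pm}$ by~$1$.
This does not change~$H$.  In the construction of Lemma~\ref{l:realize},
put the compatible splits $b^+$ and $b^-$ into a single sample tree.  On
$\RR_+^A$ that tree contributes $x_{g^+}+x_{g^-}$ to $H$, so the proof of
the lemma still applies.  The minimal support of the geodesic from the
mean to this tree consists of the pairs $(\{g^\pm\},\{b^\pm\})$.  By
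(P2), their order tells which of $\bar x_{g^+}$ and $\bar x_{g^-}$ is
larger.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonpositively curved orthant spaces}\label{s:orthant}

A nonpositively curved \emph{orthant space} is specified by a set of axes
and a graph that declares certain pairs of them incompatible.  Its points
are the nonnegative vectors whose supports contain no such pair.
Theorem~\ref{t:OP} and the geodesic algorithm hold in these spaces
\cite[Section~6.3]{MOP}, and Sections \ref{s:variance}--\ref{s:computing}
use nothing else about trees.

\begin{cor}
Theorems~\ref{t:loglog} and~\ref{t:exact} hold in every nonpositively
curved orthant space, with $n$ replaced by the number of axes that occur
in the sample.\qed
\end{cor}

\begin{rem}
The exponents of $N$ above were chosen to keep the proofs short, and they
are very large.  Algorithm~\ref{a:mean} establishes a complexity bound
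and is not proposed for practical use as it stands.
\end{rem}

\begin{rem}
Theorem~\ref{t:complete} determines the Turing complexity of the type of
the mean.  For the topology alone, Proposition~\ref{p:sqrt} and
Theorem~\ref{t:exact} place the problem between the sum of square roots
problem and $\Pos$.  We do not know whether it is equivalent to either
one.
\end{rem}

\end{document}
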